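\documentclass[aps,twocolumn,prx,amssymb,10pt]{revtex4-2}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\def\ee{{\rm e}}
\def\ii{{\rm i}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cR}{\check{R}}

\begin{document}

\title{Hidden time reversal, transport exponents, and skewed fluctuations in chiral integrable dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effect of broken time reversal on anomalous spin transport was recently simulated in an integrable chiral ladder, which showed Heisenberg-like superdiffusion and symmetric current fluctuations. We show that this ladder is in fact time-reversal invariant: a product of two-spin rotations makes its Hamiltonian real. We then treat exactly an integrable deformation in which the two kinds of triangles have weights $1\pm g$. The Yang-Baxter equation yields a triangle inequality between the magnetization transfers of different integrable dynamics. From it we prove that, at infinite temperature, all absolute moments of the transfer grow with the same exponents as in the Heisenberg chain. This holds at every chiral coupling if $g\neq0$, and at almost every coupling in the original ladder and its circuit version. The fluctuation symmetry, in contrast, is fragile. At nonzero magnetization it holds if and only if $g\in\{0,\pm1\}$, and we obtain the leading term of the third cumulant in closed form. Transport exponents thus survive a true breaking of time reversal, while the symmetry of the fluctuations does not.
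\end{abstract}

\maketitle

\section{Introduction}

The way a conserved charge spreads is among the most direct probes of a quantum many-body system. Integrable magnets with a non-Abelian symmetry are a prominent exception to diffusion. Their infinite-temperature spin transport has the dynamical exponent $z=3/2$ of the Kardar-Parisi-Zhang (KPZ) class, according to simulations~\cite{Znidaric,Ljubotina}, kinetic theory~\cite{GV,Ilievski} and experiments~\cite{Wei,Rosenberg}. For the homogeneous Heisenberg chain, the growth $t^{4/3+o(1)}$ of the second moment of the structure factor has now been proved (see Ref.~\cite{Takasan} and the independent work cited there). The transferred magnetization, however, does not follow KPZ statistics~\cite{Rosenberg,Valli}.

Since KPZ growth is irreversible, one may ask what changes when time reversal is broken. Muzzi, Bhakuni, Dalmonte, Zadnik and Xavier~\cite{Muzzi} addressed this in an integrable ladder with three-spin chiral terms~\cite{Popkov,Frahm} and in an associated circuit. Using hydrodynamic arguments and tensor networks, they found the same exponent as in the Heisenberg chain. They also showed that the transfer is symmetrically distributed, and traced this to a $C_2$ rotation of the ladder.

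This leaves open when the fluctuation symmetry actually fails. Time reversal is known to enforce it~\cite{Doyon}. It is violated in ratchet circuits, whose left- and right-moving spins have different sizes~\cite{Ratchets}, and asymmetric transition probabilities occur in a three-spin chiral contact~\cite{Fu}. For integrable chains of identical spins, hydrodynamics offers formulas for the cumulants~\cite{Myers}, but we know of no exact criterion.

Here, we study both questions without hydrodynamic assumptions. We first show that the models of Ref.~\cite{Muzzi} have a local antiunitary symmetry, so they do not test the absence of time reversal. We therefore enlarge the family by a parameter $g$ that does remove this symmetry. For the enlarged family we prove that the transfer has the Heisenberg growth exponents, and we determine exactly when its distribution is symmetric. The first statement is a comparison theorem: we prove that the exponents are equal, and do not compute their common value.

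Section~\ref{sec:model} introduces the models and the hidden symmetry. Section~\ref{sec:fcs} establishes our main tool, a triangle inequality for the charge transfer. We apply it to the exponents in Section~\ref{sec:exp}, and treat the fluctuation symmetry in Section~\ref{sec:skew}. Section~\ref{sec:concl} summarizes the results and their limits. The longer computations are in the appendices.

\section{Continuous- and discrete-time chiral dynamics}
\label{sec:model}

\subsection{Ladder and circuit}

We consider spins $1/2$ on an infinite zigzag ladder, with
\begin{align}
H(g)&=\sum_n\,[1-(-1)^n g]\,h_n,\label{eq:H}\\
h_n&=\frac{1-\eta}{2}\,\bS_{n+1}\!\cdot(\bS_n+\bS_{n+2})+\frac{\eta}{2}\,\bS_n\!\cdot\bS_{n+2}\notag\\
&\quad+(-1)^n\sqrt{\eta(1-\eta)}\;\bS_n\!\cdot(\bS_{n+1}\times\bS_{n+2}),\notag
\end{align}
where $0\le\eta<1$ and $g\in\mathbb{R}$. The sums of $h_n$ over odd and over even $n$ are two commuting charges of a staggered Heisenberg chain~\cite{Mkhitaryan,Vanicat}, so $H(g)$ is integrable. The balanced case $g=0$ is the ladder of Ref.~\cite{Muzzi}. At $\eta=0$ one recovers the Heisenberg chain. We call each pair of sites $(2j-1,2j)$ a dimer, and set $\delta=-\sqrt{\eta/(1-\eta)}$.

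The discrete-time dynamics is built from
\begin{equation}
\cR(x)=\frac{1+\ii xP}{1+\ii x}=\ee^{\ii(P-1)\arctan x},
\end{equation}
where $P$ permutes two neighbouring spins. Attach a real rapidity to each site, and let $\cR(\xi-\xi')$ implement the exchange $(\xi,\xi')\to(\xi',\xi)$ of neighbouring rapidities. By the Yang-Baxter equation and $\cR(x)\cR(-x)=1$, the unitary that implements a reordering does not depend on the sequence of exchanges~\cite{Baxter}. In fact it depends only on the initial and final lists of values: equal rapidities can first be made adjacent, and $\cR(0)=1$.

The reordering $(\tau_1,\delta+\tau_2,0,\delta)\to(0,\delta,\tau_1,\delta+\tau_2)$ defines the two-dimer gate
\begin{equation}
U=\cR_{23}(\tau_1-\delta)\,\cR_{12}(\tau_1)\,\cR_{34}(\tau_2)\,\cR_{23}(\tau_2+\delta).
\label{eq:gate}
\end{equation}
One period of the circuit consists of two brickwork layers of such gates. The circuit of Ref.~\cite{Muzzi} has $\tau_1=\tau_2=\tau$. As shown in Appendix~\ref{app:trotter}, $M$ periods with
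\begin{equation}
\tau_{1}=-\frac{(1+g)t}{4M},\qquad \tau_{2}=-\frac{(1-g)t}{4M}
\label{eq:trotter}
\end{equation}
reproduce the evolution under $H(g)$ for a time $t$ as $M\to\infty$.

Our observable is the magnetization that crosses a cut between two dimers,
\begin{equation}
\J(t)=S^z_{\rm left}(0)-S^z_{\rm left}(t),
\end{equation}
understood as the time integral of the current. Averages are taken in the state $\varrho_\mu\propto\ee^{-\mu\sum_nS^z_n}$, where each spin is up with probability $p=1/(1+\ee^{\mu})$ and down with probability $q=1-p$. We write $X\simeq Y$ if two operators have the same spectral distribution in this state. The fluctuation symmetry is the statement $\J\simeq-\J$.

\subsection{Hidden time-reversal symmetry}
\label{sec:hidden}

The chiral term in Eq.~\eqref{eq:H} is odd under the usual time reversal $\mathcal{T}$. At $g=0$ this can be undone by the product of dimer rotations
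\begin{equation}
V=\prod_j\ee^{-\frac{\ii}{2}(P_{2j-1,2j}-1)\arctan\delta}.
\end{equation}

\emph{Result 1.} Each block $V(h_{2j-1}+h_{2j})V^{-1}$ is real in the $S^z$ basis. Hence $V^{-1}\mathcal{T}V$ is an antiunitary symmetry of $H(0)$ that reverses the total spin of every dimer. It also maps each gate of the balanced circuit to its inverse.

To prove this, let $U_\delta$ be the gate~\eqref{eq:gate} at $\tau_1=\tau_2=\tau$. Exchanging the two rapidities within both dimers is implemented by $\cR_{12}(-\delta)\cR_{34}(-\delta)=V^2$, whether it is done before or after $U_\delta$. It produces the list $(\delta+\tau,\tau,\delta,0)$, which is a translate of the list defining $U_{-\delta}$. Path independence therefore gives
\begin{equation}
V^2U_\delta V^{-2}=U_{-\delta}=U_\delta^{T},
\end{equation}
where the last step uses $\cR^T=\cR$ in Eq.~\eqref{eq:gate}. Since $V^T=V$, the gate $VU_\delta V^{-1}$ is a symmetric matrix, so its complex conjugate is its inverse. Differentiating at $\tau=0$ with Eq.~\eqref{eq:expand} shows that $V(h_1+h_2)V^{-1}$ is real. On SU(2)-invariant operators $\mathcal{T}$ acts as complex conjugation $K$, which completes the proof.

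Both ingredients have precedents. A product of dimer $\cR$ matrices is the $Z_2$ charge of the staggered six-vertex model~\cite{Ikhlef}, and rotations by a rung exchange are known to mix dimer order with scalar chirality~\cite{Momoi}.

The operator $V^{-1}KV$ preserves $\varrho_\mu$ and sends $\J(t)$ to $\J(-t)$, which is a time translate of $-\J(t)$. It therefore enforces the fluctuation symmetry by itself. Because Result 1 holds block by block, the symmetry persists for $\sum_jc_j(h_{2j-1}+h_{2j})$ with arbitrary bounded real $c_j$, where the $C_2$ rotation is lost.

\section{Full-counting statistics of the charge transfer}
\label{sec:fcs}

Let $u$ and $v$ be finite lists of rapidities, and let $\mathcal{U}$ implement the reordering $(u,v)\to(v,u)$. We picture $u$ as right-moving lines and $v$ as left-moving lines. With $\Sigma_n=S_1^z+\dots+S_n^z$, their transfer is
\begin{equation}
\J[u,v]=\Sigma_{|u|}-\mathcal{U}^\dagger\,\Sigma_{|v|}\,\mathcal{U}.
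\label{eq:rectangle}
\end{equation}
Writing $[w]$ for a unit point mass at $w$, we define the \emph{rapidity content} as the signed measure
\begin{equation}
\nu=\sum_i[u_i]-\sum_j[v_j].
\end{equation}
The transfer in $M$ periods of the circuit has the form~\eqref{eq:rectangle} (Appendix~\ref{app:trotter}), with
\begin{equation}
\nu=M\big(d_0(\tau_1)+d_\delta(\tau_2)\big),\quad d_w(\tau)=[w+\tau]-[w].
\label{eq:content}
\end{equation}

\emph{Result 2.} For every $\mu$, the following hold.
\begin{enumerate}
\item[(i)] The distribution of $\J[u,v]$ depends only on $\nu$, so we may write $\J[\nu]$. Moreover $\J[-\nu]\simeq-\J[\nu]$.
\item[(ii)] It is unchanged when $\nu$ is translated or reflected along the rapidity axis.
\item[(iii)] For $r\ge1$ and $\|X\|_r=\langle|X|^r\rangle^{1/r}$,
\begin{equation}
\|\J[\nu+\nu']\|_r\le\|\J[\nu]\|_r+\|\J[\nu']\|_r .
\label{eq:triangle}
\end{equation}
\end{enumerate}

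The proof realizes all transfers as differences of height operators on one Hilbert space. Fix a long list of rapidities. For a sub-multiset $A$ of it, let $\mathcal{U}_A$ implement any reordering that brings $A$ to the front, and set
\begin{equation}
Q(A)=\mathcal{U}_A^\dagger\,\Sigma_{|A|}\,\mathcal{U}_A .
\end{equation}
Two choices of $\mathcal{U}_A$ differ by exchanges within the first $|A|$ sites and within the remaining sites. These commute with $\Sigma_{|A|}$, so $Q(A)$ is well defined.

Given $A$ and $B$, reorder the list so that it begins with $A\cap B$, followed by $A\setminus B$ and then $B\setminus A$. In this frame the magnetization of the first block cancels in $Q(A)-Q(B)$, and what remains is Eq.~\eqref{eq:rectangle}. All reorderings commute with $\varrho_\mu$, so
\begin{equation}
Q(A)-Q(B)\simeq\J[A\setminus B,\,B\setminus A].
\label{eq:heights}
\end{equation}
For the list $(u,v)$ we have $\J[u,v]=Q(u)-Q(v)$, which proves (i). The same argument applies to the difference between the outcomes of successive measurements of $Q(u)$ and $Q(v)$.

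For (ii), the gates depend only on rapidity differences, and complex conjugation maps $\cR(x)$ to $\cR(-x)$. For (iii), choose $B$ so large that $A=B+\nu$ and $C=B-\nu'$ are multisets, and write
\begin{equation*}
Q(A)-Q(C)=[Q(A)-Q(B)]+[Q(B)-Q(C)].
\end{equation*}
On operators that conserve the total magnetization, $\varrho_\mu$ is a trace. Thus $\|\cdot\|_r$ is a weighted Schatten norm on them, and Eq.~\eqref{eq:triangle} follows.

The irrelevance of the order of the lines is familiar, and has been used for temporally random circuits~\cite{LiGu}. The new element is that Eq.~\eqref{eq:triangle}, together with (ii), compares the dynamics of different models.

\section{Transport exponents}
\label{sec:exp}

Fix $\mu$ and $r\ge1$. Let $F_g(t)=\|\J(t)\|_r$ for the ladder, and let $F_{\rm H}(t)$ be the same quantity for the Heisenberg chain $\sum_n\bS_n\cdot\bS_{n+1}$. By stationarity these functions are even, subadditive, and bounded by a multiple of $|t|$. We compare their running maxima $\bar F(t)=\max_{0\le s\le t}F(s)$. One could equally use time averages, since averaging $F(s)\le F(s')+F(s-s')$ over $s'\in[0,t]$ gives $\bar F(t)\le\frac3t\int_0^tF$.

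\emph{Result 3.} If $g\neq0$, then for every $\eta$ there is a constant $C$ such that, for all large $t$,
\begin{equation}
\frac{\bar F_{\rm H}(t)}{C\log t}\le\bar F_g(t)\le C\bar F_{\rm H}(t).
\label{eq:compare}
\end{equation}
If $g=0$, the upper bound holds for every $\eta$, and the lower bound holds for almost every $\eta$ with $\log^2t$ in place of $\log t$. The statement for $g=0$ also holds for the balanced circuit at any fixed $\tau$, compared with the Heisenberg circuit of gates $\cR(\tau)$.

In all these cases the $r$th absolute moment has the Heisenberg growth exponent. In particular, the Heisenberg law $\langle\J^2\rangle=t^{2/3+o(1)}$ at $\mu=0$ implies $\bar F_g(t)^2=t^{2/3+o(1)}$ for $r=2$, that is, $z=3/2$.

\subsection{Unbalanced ladder}

The content $Md_w(\tau)$ is that of $M$ periods of the Heisenberg circuit. As $M\to\infty$ with $M\tau$ fixed, it describes the Heisenberg chain at time $-2M\tau$. Applying Eq.~\eqref{eq:triangle} to Eq.~\eqref{eq:content} and taking the limit~\eqref{eq:trotter} gives
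\begin{equation}
\Big|F_g(t)-F_{\rm H}\big(\tfrac{1+g}{2}t\big)\Big|\le F_{\rm H}\big(\tfrac{1-g}{2}t\big).
\label{eq:upper}
\end{equation}
With subadditivity, this proves the upper bound for all $g$.

For the lower bound we rebuild the Heisenberg content from translates of the ladder content. Reflecting the rapidities about $\delta/2$ shows that $F_{-g}=F_g$, so we may take $g>0$. Then $\rho=\tau_2/\tau_1=(1-g)/(1+g)$ satisfies $|\rho|<1$. The measure
\begin{equation}
\nu_k=M\big(d_{k\delta}(\rho^k\tau_1)+d_{(k+1)\delta}(\rho^{k+1}\tau_1)\big)
\end{equation}
is a translate of the ladder content at time $\rho^kt$. Its alternating sum telescopes:
\begin{equation}
Md_0(\tau_1)=\sum_{k=0}^{N-1}(-1)^k\nu_k+(-1)^NMd_{N\delta}(\rho^N\tau_1).
\end{equation}
We apply Result 2, let $M\to\infty$, and then let $N\to\infty$. This yields
\begin{equation}
F_{\rm H}\big(\tfrac{1+g}{2}t\big)\le\sum_{k=0}^\infty F_g(\rho^kt).
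\label{eq:lower}
\end{equation}
The first $O(\log t)$ terms are each at most $\bar F_g(t)$, and the rest sum to $O(1)$. Since $\bar F_{\rm H}(t)\le2\bar F_{\rm H}(t/2)$, Eq.~\eqref{eq:compare} follows.

If $F_{\rm H}(t)$ lies between two multiples of $t^\beta$ at late times, the logarithm can be dropped. Indeed, by Eq.~\eqref{eq:upper} the terms with $k\ge N$ in Eq.~\eqref{eq:lower} then sum to $O(|\rho|^{N\beta}t^\beta)$, so a fixed number of terms suffices.

\subsection{Balanced ladder and circuit}

At $g=0$ we have $\rho=1$, and the series~\eqref{eq:lower} is of no use. Instead we compare different values of $\delta$. Let $f(\delta)$ be the running maximum $\bar F_0(t)$ at a fixed $t$. It is continuous, and it is even by translation invariance. The value $f(0)$ belongs to the Heisenberg model.

Suppose that $\delta_1+\dots+\delta_m=0$ with $m$ odd. Setting $w_0=0$ and $w_k=\delta_1+\dots+\delta_k$, we have
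\begin{equation}
2d_0(\tau)=\sum_{k=1}^m(-1)^{k-1}\big(d_{w_{k-1}}(\tau)+d_{w_k}(\tau)\big).
\end{equation}
Result 2 then gives, for the circuit and for its continuous-time limit,
\begin{equation}
f(0)\le f(\delta_1)+\dots+f(\delta_m).
\label{eq:cycle}
\end{equation}

This forces $f$ to be large at most points. Fix $D>0$ and an odd $j\ge3$, and let
\begin{equation*}
E=\{\delta\in[-D,D]:f(\delta)<f(0)/(2j)\}.
\end{equation*}
We claim that its Lebesgue measure obeys
\begin{equation}
|E|\le2D/j.
\label{eq:measure}
\end{equation}
Take a positive $\delta_*\in E$, and view $E_*=E\cap(-\delta_*,\delta_*)$ as a subset of the circle $\mathbb{R}/2\delta_*\mathbb{Z}$. For the normalized measure on a circle, Raikov's inequality~\cite{Raikov} states that nonempty open sets satisfy $|X+Y|\ge\min(1,|X|+|Y|)$. If $|X|+|Y|>1$, then $X+Y$ is the whole circle.

Suppose $E_*$ had normalized measure greater than $1/j$. Its $j$-fold sumset would then contain zero, so some $j$ elements of $E_*$ would add up to $2l\delta_*$ with $|2l|<j$. Appending $|2l|$ copies of $\pm\delta_*$ gives a vanishing sum of elements of $E$, of odd length less than $2j$. This contradicts Eq.~\eqref{eq:cycle}. Hence $|E_*|\le2\delta_*/j$, and letting $\delta_*$ approach $\sup E$ proves Eq.~\eqref{eq:measure}.

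Now take $t=2^n$ and $j=2n^2+1$. The bounds~\eqref{eq:measure} are summable in $n$. By the Borel-Cantelli lemma, almost every $\delta$ satisfies $f(\delta)\ge f(0)/(4n^2+2)$ for all large $n$. Monotonicity and subadditivity of the running maximum extend this to intermediate times.

For the circuit, $f(0)$ refers to the Heisenberg circuit at even times up to $2M$, which determine the odd times up to an $O(1)$ error. The upper bound is again Eq.~\eqref{eq:triangle}. This completes the proof of Result 3.

\section{Fluctuation symmetry and its violation}
\label{sec:skew}

At $\mu=0$, a global spin flip gives $\J\simeq-\J$ for every $g$. As in the Heisenberg chain~\cite{Rosenberg}, this already excludes the skewed Baik-Rains and Tracy-Widom laws~\cite{Prahofer}. The question is therefore nontrivial only at $\mu\ne0$.

Parts (i) and (ii) of Result 2 give a sufficient condition: \emph{the fluctuation symmetry holds whenever $\nu$ is odd under reflection about some point.} The content~\eqref{eq:content} is odd about $(\delta+\tau)/2$ if $\tau_1=\tau_2=\tau$. It is also odd if $\tau_1\tau_2=0$. This covers $g=0$ and $g=\pm1$. In the latter case the transfer has exactly the Heisenberg distribution, for every $\eta$.

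To see what happens otherwise, we compute the third cumulant $\kappa_3=\langle\J^3\rangle$; the mean vanishes when $|u|=|v|$. With at most two lines in each direction, $\kappa_3$ is identically zero. With three lines in each direction it factorizes completely (Appendix~\ref{app:three}):
\begin{equation}
\kappa_3=24\,p^2q^2(q-p)\,\Delta_1\Delta_2\prod_{i,j=1}^3\frac{u_i-v_j}{1+(u_i-v_j)^2},
\label{eq:three}
\end{equation}
where
\begin{align*}
\Delta_1&=\sum_i(u_i-v_i),\\
\Delta_2&=\sum_{i<j}\big[(u_i-u_j)^2-(v_i-v_j)^2\big].
\end{align*}
Apart from coinciding lines, the transfer is thus skewed exactly when the two sets of rapidities differ in both mean and variance.

The cancellation property (i) allows us to extend this six-spin formula to any number of lines, at leading order in $\tau_{1,2}$ (Appendix~\ref{app:schur}). After $M$ periods of the circuit,
\begin{align}
\kappa_3={}&-4M^5(M^2-1)\,p^2q^2(q-p)\,\frac{\delta^5}{(1+\delta^2)^4}\notag\\
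&\times\tau_1\tau_2(\tau_1+\tau_2)^2(\tau_1-\tau_2)^3+O(\tau^8).
\label{eq:k3circuit}
\end{align}
We now insert Eq.~\eqref{eq:trotter}, let $M\to\infty$, and use that $\kappa_3$ is odd in $t$.

\emph{Result 4.} For the ladder $H(g)$,
\begin{align}
\kappa_3(t)={}&-\frac{\tanh(\mu/2)}{2^{11}\cosh^4(\mu/2)}\,\eta^{5/2}(1-\eta)^{3/2}\notag\\
&\times g^3(1-g^2)\,t^7+O(t^9).
\label{eq:k3}
\end{align}
Consequently, for $0<\eta<1$ and $\mu\neq0$, the fluctuation symmetry holds at all times if and only if $g\in\{0,\pm1\}$.

The violation is not confined to short times. Local operators evolve as entire functions of $t$ in one dimension~\cite{Araki}, so for all other $g$ the zeros of $\kappa_3(t)$ are isolated. In the circuit, $\kappa_3$ is a rational function of $(\tau_1,\tau_2,\delta)$, and Eq.~\eqref{eq:k3circuit} shows that it is not identically zero for $M\ge2$. At any fixed $\mu\ne0$, almost every such circuit therefore has a skewed transfer at every $M\ge2$.

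Result 4 also certifies that time reversal is really broken. A local antiunitary symmetry that fixes or reverses every dimer magnetization would force $\kappa_3=0$, by the argument of Section~\ref{sec:hidden}. So would a reflection through the cut. Neither exists for $g\notin\{0,\pm1\}$.

A simple special case is $\eta\to0$ with $J_3=g\sqrt\eta$ fixed. This is the Heisenberg chain with the uniform term $-J_3\sum_n\bS_n\cdot(\bS_{n+1}\times\bS_{n+2})$, and its third cumulant starts as $2^{-11}\tanh(\mu/2)\cosh^{-4}(\mu/2)\,J_3^5t^7$.

\section{Conclusions}
\label{sec:concl}

We have shown that the balanced chiral ladder and its circuit have a hidden time-reversal symmetry, and that unequal triangle weights generically destroy it. In the resulting models the moments of the magnetization transfer keep their Heisenberg exponents, while the distribution becomes skewed at nonzero magnetization. This turns the robustness observed in Ref.~\cite{Muzzi} into a theorem, and extends it to dynamics that truly lack time reversal. Results 2 and 3 hold at every chemical potential and for absolute moments of any order.

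Three points remain open. First, the value $z=3/2$ enters only through the Heisenberg chain. There it is proved for the structure factor~\cite{Takasan} and observed for the transfer~\cite{Wei,Rosenberg,Valli}, and we have not derived the second statement from the first. Second, at $g=0$ our lower bound may miss a set of couplings of measure zero. Third, we have not determined how $\kappa_3(t)$ grows at late times. Ballistic fluctuation theory~\cite{Myers} suggests linear growth, but we have no proof of this.

\appendix

\section{Continuous-time limit and causal reduction}
\label{app:trotter}

With $\chi_{123}=\bS_1\cdot(\bS_2\times\bS_3)$, one has $[P_{12},P_{23}]=-4\ii\chi_{123}$ and $[P_{34},P_{23}]=4\ii\chi_{234}$. Hence
\begin{align*}
\cR_{23}(-\delta)P_{12}\cR_{23}(\delta)&=\frac{P_{12}+\delta^2P_{13}+4\delta\chi_{123}}{1+\delta^2},\\
\cR_{23}(-\delta)P_{34}\cR_{23}(\delta)&=\frac{P_{34}+\delta^2P_{24}-4\delta\chi_{234}}{1+\delta^2}.
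\end{align*}
The two outer factors of Eq.~\eqref{eq:gate} contribute $\ii(\tau_1+\tau_2)(P_{23}-1)/(1+\delta^2)$ at first order. Using $1/(1+\delta^2)=1-\eta$ and $\delta/(1+\delta^2)=-\sqrt{\eta(1-\eta)}$, we find, up to a phase,
\begin{equation}
U=1+4\ii(\tau_1h_1+\tau_2h_2)+O(\tau^2).
\label{eq:expand}
\end{equation}

With the choice~\eqref{eq:trotter}, the product formula for finite-range interactions~\cite{Chernoff,LR} shows that evolved local operators converge in norm to those of $H(g)$, uniformly on bounded time intervals. The transfer in the circuit is a Riemann sum for the integrated current, so it converges in norm as well. Each Taylor coefficient in $t$ also converges. It is a combination of finitely many nested commutators, whose weights tend to those of the exponential series.

During $M$ periods, only the $M$ gates located on the cut fail to commute with $S^z_{\rm left}$. Gates outside the forward light cone of the first of these can be moved to the start of the circuit, where they conjugate $\J$ by a unitary that preserves $\varrho_\mu$. Gates outside the backward light cone of the last can be moved to the end, where they drop out. The remaining $M^2$ gates form a diamond. It carries $M$ dimers with rapidities $(\tau_1,\delta+\tau_2)$ through $M$ dimers with rapidities $(0,\delta)$, which gives Eq.~\eqref{eq:content}. The same argument with two-site gates gives $Md_0(\tau)$ for the Heisenberg circuit.

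\section{Three pairs of lines}
\label{app:three}

Let $|u|=|v|=n$, and let $\Pi(k)$ be the probability that successive measurements of $Q(u)$ and $Q(v)$ give the difference $k$. Both operators commute with $\varrho_\mu$, so cyclicity of the trace gives $\langle\J^3\rangle=\sum_kk^3\Pi(k)$. Since the mean vanishes,
\begin{equation}
\kappa_3=\sum_k(k^3-k)\Pi(k),
\end{equation}
and only $|k|\ge2$ contributes. In the sector with $N$ up spins, $|k|\le\min(N,2n-N)$. A global spin flip maps $(N,k)$ to $(2n-N,-k)$, so the sector $N=n$ contributes nothing. It follows that $\kappa_3=0$ for $n\le2$. For $n=3$ only $N=2$ and $N=4$ remain, and
\begin{equation}
\kappa_3=6p^2q^2(q-p)(W_+-W_-).
\label{eq:W}
\end{equation}
Here $W_\pm$ is the sum of the squared amplitudes for $N=2$ and $k=\pm2$. Inverting $\mathcal{U}$ shows that $W_-(u,v)=W_+(v,u)$.

\emph{Matrix form.} Put $x_{aj}=u_a-v_j$ and $y_{aj}=1/x_{aj}$. In $W_+$ every $v$ line enters and leaves with spin down, and exactly one $u$ line carries a down spin. At a crossing, equal spins have weight $1$. Opposite spins stay on their lines with weight $x/(x-\ii)$, or are exchanged with weight $-\ii/(x-\ii)$.

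After extracting the factor $\prod_ax_{aj}/(x_{aj}-\ii)$, line $v_j$ acts on the position of the down spin by a triangular $3\times3$ matrix $A_j$. With the $u$ lines numbered in the order in which they are crossed, its entries for $a<b$ are
\begin{align*}
(A_j)_{aa}&=1-\ii y_{aj},\\
(A_j)_{ab}&=-y_{aj}y_{bj}\prod_{a<l<b}(1-\ii y_{lj}).
\end{align*}
Thus $W_\pm=D_\pm\prod_{a,j}x_{aj}^2/(1+x_{aj}^2)$, where $D_+$ is the squared Hilbert-Schmidt norm of $A_3A_2A_1$. It is an even polynomial in the $y_{aj}$:
\begin{align}
D_+={}&3+\sum_{a,j}y_{aj}^2+\sum_{a,\,j<k}y_{aj}^2y_{ak}^2+\sum_{a<b,\,j}y_{aj}^2y_{bj}^2\notag\\
&+2\sum_{a<b,\,j<k}y_{aj}y_{ak}y_{bj}y_{bk}+O(y^6).
\end{align}
The displayed terms are invariant under $u\leftrightarrow v$. Therefore $D_+-D_-=O(y^6)$.

\emph{Polynomial structure.} The product $(W_+-W_-)\prod(1+x_{aj}^2)$ is a polynomial in the rapidities. It vanishes when any $x_{aj}=0$, because the problem then reduces to $n=2$. Hence
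\begin{equation}
D_+-D_-=\mathcal{P}(u,v)\Big/\prod_{a,j}x_{aj}
\label{eq:poly}
\end{equation}
with a polynomial $\mathcal{P}$, and the estimate $O(y^6)$ implies $\deg\mathcal{P}\le3$.

By Result 2, $\mathcal{P}$ is translation invariant and is symmetric in $u$ and in $v$ separately. It is odd under $(u,v)\to(-u,-v)$ and invariant under $u\leftrightarrow v$. The translation-invariant symmetric polynomials are generated by $\Delta_1$ and by the second and third central moments of the two sets. Denoting the third central moment by $c_3$, the only possibility is
\begin{equation}
\mathcal{P}=C_1\Delta_1\Delta_2+C_2\,[c_3(u)+c_3(v)].
\end{equation}

\emph{The constants.} Take distinct $u_i$ and set $v_i=u_i+\epsilon_i$. If two of the $\epsilon_i$ vanish, the problem reduces to $n=1$, so every amplitude with $|k|=2$ vanishes. These amplitudes therefore have no constant or linear term in $\epsilon$, and $W_\pm=O(\epsilon^4)$. Since $\prod x_{aj}$ is of order $\epsilon_1\epsilon_2\epsilon_3$, this requires $\mathcal{P}(u,u)=0$. Hence $C_2=0$.

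To find $C_1$, take $u_1=u_2$, $v_1=v_2=v_3$ and $u_3\to\infty$. With $y=1/(u_1-v_1)$, the matrices above give
\begin{align*}
D_+&=1+2(1+y^2)^3+9y^4(1+y^2)^2,\\
D_-&=3(1+y^2)^2+8y^4(1+y^2)+y^4(4+4y^2+9y^4).
\end{align*}
The difference is $8y^6$, while the right-hand side of Eq.~\eqref{eq:poly} tends to $2C_1y^6$. Thus $C_1=4$, and Eq.~\eqref{eq:W} becomes Eq.~\eqref{eq:three}.

\section{Extension to arbitrarily many lines}
\label{app:schur}

Consider $m$ pairs of lines with $(u_i,v_i)=(\alpha_i,\beta_i)$, and $m'$ pairs with $(u_i,v_i)=(\delta+\alpha_i',\delta+\beta_i')$. Let $K_d$ be the term of total degree $d$ in the Taylor expansion of $\kappa_3$ in $\alpha,\beta,\alpha',\beta'$. By Result 2 it is symmetric in each of the four sets. Setting $\alpha_m=\beta_m$ reduces it to the corresponding polynomial for $m-1$, and likewise for the primed variables.

We use two standard facts about such polynomials.
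\begin{enumerate}
\item[(a)] A polynomial that is symmetric in $\alpha$ and in $\beta$, and is independent of $x$ when $\alpha_m=\beta_m=x$, is a polynomial in the sums $\sum_i(\alpha_i^k-\beta_i^k)$~\cite{Stembridge}. It is therefore a linear combination of supersymmetric Schur functions $s_\lambda$.
\item[(b)] Let $\ell(\lambda)$ be the side of the largest square contained in the diagram $\lambda$. In $m+m$ variables, $s_\lambda$ vanishes exactly when $\ell(\lambda)>m$, and the remaining $s_\lambda$ are linearly independent. Moreover $s_1=\sum_i(\alpha_i-\beta_i)$, and $s_{22}=\prod_{i,j}(\alpha_i-\beta_j)$ when $m=2$~\cite{Berele,Macdonald}.
\end{enumerate}

It follows that $K_d=\sum c_{\lambda\lambda'}s_\lambda s'_{\lambda'}$, with coefficients independent of $m$ and $m'$. Since $\kappa_3=0$ for $m+m'\le2$, fact (b) implies that only terms with $\ell(\lambda)+\ell(\lambda')\ge3$ occur. A diagram has at least $\ell^2$ boxes. For $d\le7$, this leaves only the types $(\ell,\ell')=(2,1)$ and $(1,2)$.

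The terms of type $(2,1)$ are fixed by the case $(m,m')=(2,1)$, in which those of type $(1,2)$ vanish. That case is covered by Eq.~\eqref{eq:three}. To lowest order,
\begin{align*}
\prod_{i,j}\frac{u_i-v_j}{1+(u_i-v_j)^2}&=\frac{\delta^4\,s_{22}\,s_1'}{(1+\delta^2)^4}+\dots,\\
\Delta_1=s_1+s_1',\qquad\Delta_2&=2\delta(2s_1'-s_1)+\dots
\end{align*}
The product starts at degree seven. By the Pieri rule, $s_{22}s_1^k$ with $k\le2$ contains only diagrams with $\ell=2$, and $s_1'^{\,k}$ with $1\le k\le3$ contains only diagrams with $\ell=1$. The product is therefore exactly the part of type $(2,1)$, for all $m$ and $m'$.

The part of type $(1,2)$ follows by interchanging the two groups and replacing $\delta$ with $-\delta$. Hence $K_d=0$ for $d<7$, and
\begin{align}
K_7={}&48\,p^2q^2(q-p)\frac{\delta^5}{(1+\delta^2)^4}(s_1+s_1')\notag\\
&\times\big[s_{22}s_1'(2s_1'-s_1)-s_{22}'s_1(2s_1-s_1')\big].
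\end{align}
For the circuit we set $m=m'=M$, $\alpha_i=\tau_1$, $\alpha_i'=\tau_2$ and $\beta_i=\beta_i'=0$. Then $s_1=M\tau_1$ and $s_{22}=M^2(M^2-1)\tau_1^4/12$, and similarly for the primed functions. The identity
\begin{align*}
&\tau_1^4\tau_2(2\tau_2-\tau_1)-\tau_2^4\tau_1(2\tau_1-\tau_2)\\
&\qquad=-\tau_1\tau_2(\tau_1+\tau_2)(\tau_1-\tau_2)^3
\end{align*}
then gives Eq.~\eqref{eq:k3circuit}.

\end{document}
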